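\documentclass[12pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,esint,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sym}{\mathbb S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
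\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title{Sharp conditions for multi-parameter identification\\
in systems of PDEs from internal data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Recovering the parameter maps $\mu$ of an elliptic system from internal data
amounts to inverting an operator $\mu\mapsto-\dv(T\cdot\mu)$, where $T$ is built
from the measurements. Bretin, Kacedan and Seppecher proved that this operator has
closed range and a finite-dimensional null space when $T$ and a left inverse of $T$
belong to $W^{1,p}$, $p>d$. We remove the differentiability assumption, and we
replace left invertibility by complex ellipticity, which is necessary for stability
on all subdomains. The result holds in $L^q$, $1<q<\infty$, for bounded tensors of
vanishing mean oscillation, possibly with jumps.

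We then treat one parameter and merely bounded measurable data. In the plane,
stability holds without any regularity if the determinant of the strain has a fixed
sign, and it can fail otherwise. In dimension three and higher, it can fail even for
uniformly positive definite strains: infinitely many linearly independent moduli may
produce the same static displacement field.
\end{abstract}

\tableofcontents

\section{Introduction}

We consider the recovery of the coefficients of an elliptic system from solutions
measured throughout a bounded connected Lipschitz domain $\Omega\subset\R^d$,
$d\ge2$. The model case is linear elasticity,
\begin{equation}\label{eq:elas}
-\dv(\mathbf C:\cE(u))=f\quad\text{in }\Omega,
\qquad \cE(u):=\tfrac12(\nabla u+\nabla u^T),
\end{equation}
where $u$ and $f$ are known, $\mathbf C$ is unknown, and no boundary information is
available. We ask which algebraic condition on the data makes the recovery stable,
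and how much regularity is needed.

\subsection{Scientific context}

In elastography, the usual approach turns \eqref{eq:elas} into a gradient system for
the moduli. This requires differentiating the measured strain; see \cite{BO} for one
modulus, \cite{BBIM} for the Lam\'e pair and \cite{BMU} for anisotropic media. For
one modulus, Ammari, Bretin, Millien and Seppecher \cite{ABMS} proved a closed range
property for invertible strains that are piecewise $W^{1,p}$, $p>d$, and they bounded
the null space for a class of $SBV$ strains.

The closest work is that of Bretin, Kacedan and Seppecher \cite{BKS}, who treat $n$
parameter maps. They assume that the data tensor and a left inverse of it belong to
$W^{1,p}$, $p>d$. They obtain a closed range from $L^2$ to $H^{-1}$, a Lipschitz
stability estimate, and a null space of dimension at most $n$
\cite[Theorem 3.1, Corollary 3.2, Theorem 3.3, Corollary 4.4]{BKS}. These hypotheses
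exclude discontinuous strains and require at least $n$ displacement fields.

The algebraic condition used below, complex ellipticity, is classical in the theory
of coercive inequalities \cite{Aro,Nec,Smi}; see \cite{DG} for constant coefficients
on John domains. Korn's inequality extends to continuous coefficients \cite{Pom} but
not to measurable ones \cite{NP}. Our treatment of coefficients of vanishing mean
oscillation follows a scheme known for second-order equations \cite{CFL,Kry}, and
quasiregular maps are a standard tool for planar measurable coefficients
\cite{AN,AIM}.

Our counterexamples use convex integration with laminates \cite{MS,AFS}. The contrast
between dimensions two and three parallels the one for nondivergence equations
\cite{Nad,Saf}; see also \cite{LST}. Nonuniqueness for the Calder\'on problem with
measurable conductivities was recently obtained in \cite{OAI} and extended in
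\cite{CJLT}. There the boundary data agree, whereas here the solution itself must
agree in the whole domain. The construction in \cite{CJLT} first produces a tensor
coefficient and then replaces it by a scalar one. Ours also has these two stages, with
different ingredients.

\subsection{The Reverse Weak Formulation}

We use the formulation of \cite{BKS}. Write $\mathbf C=\sum_{h=1}^n\mu_h\mathbf C_h$
with known constant tensors $\mathbf C_h$. Given $m$ fields $u_\ell$, stacking the
matrices $\mathbf C_h:\cE(u_\ell)$ produces a field $T_u$ with values in
$\R^{N\times d\times n}$, $N=md$. With $T=T_u$, the $m$ equations \eqref{eq:elas}
become
\[
A_T\mu:=-\dv(T\cdot\mu)=f,\qquad (T\cdot\mu)_{ij}:=\sum_hT_{ijh}\mu_h,
\]
where the divergence acts on rows. We allow any
$T\in L^\infty(\Omega,\R^{N\times d\times n})$, which also covers scalar equations.
The null space of $A_T$ is denoted by $N(A_T)$.

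Let $1<q<\infty$. We equip $W^{-1,q}(D)$ with the norm
$\min\{\|G\|_{L^q(D)}:f=\dv G\}$, which is dual to $v\mapsto\|\nabla v\|_{L^{q'}(D)}$.
We say that $A_T$ is \emph{stable on $D\subset\Omega$, with constant $C$}, if there is
a compact operator $F$ on $L^q(D,\R^n)$, with values in a Banach space, such that
\begin{equation}\label{eq:stable}
\|\mu\|_{L^q(D)}\le C\|A_T\mu\|_{W^{-1,q}(D)}+\|F\mu\|
\qquad\text{for all }\mu\in L^q(D,\R^n).
\end{equation}
By Peetre's lemma, stability on $D$ is equivalent to $A_T:L^q(D)\to W^{-1,q}(D)$
having closed range and a finite-dimensional null space.

\subsection{Paper outline}

Section \ref{sec:symbol} introduces the ellipticity condition. In Section
\ref{sec:closed} we prove that, for bounded tensors of vanishing mean oscillation,
uniform ellipticity is equivalent to uniform stability on balls, and that it implies
stability on $\Omega$ (Theorem \ref{th:main}). We also show that no set of
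measurements makes the fully anisotropic problem stable in these norms. Section
\ref{sec:kernel} bounds the dimension of the null space.

It is then natural to ask whether regularity can be dropped altogether. For one
parameter, the answer depends on the dimension. Section \ref{sec:plane} gives a
positive answer in the plane under a sign condition (Theorem \ref{th:plane}). Section
\ref{sec:counter} shows that this condition cannot be removed, and that even positive
definiteness is insufficient when $d\ge3$ (Theorem \ref{th:counter}).

\section{The symbol of the inverse problem}\label{sec:symbol}

\begin{definition}
For $T_0\in\R^{N\times d\times n}$ and $\xi\in\C^d$, let $T_0[\xi]$ be the
$N\times n$ matrix with entries $\sum_j(T_0)_{ijh}\xi_j$, and set
\[
\kappa(T_0):=\min\big\{|T_0[\xi]a|:\ \xi\in\C^d,\ a\in\C^n,\ |\xi|=|a|=1\big\}.
\]
The tensor $T_0$ is \emph{elliptic} if $\kappa(T_0)>0$. We denote by $\cN(T_0)$ the
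space of polynomials $P:\R^d\to\R^n$ with $\dv(T_0\cdot P)=0$.
\end{definition}

Left invertibility in the sense of \cite{BKS} means that
$Y\mapsto(\sum_{j,h}(T_0)_{ijh}Y_{hj})_i$ is injective on $n\times d$ matrices. In
that case $\cN(T_0)=\R^n$. Ellipticity only asks that no complex matrix of rank one be
sent to zero, so it is a weaker condition.

All cubes have sides parallel to the axes. Let $\cP_k$ be the space of $\R^n$-valued
polynomials of degree less than $k$, and let $\Pi_Q$ be the $L^2(Q)$-orthogonal
projection on $\cP_k$. We use the standard bounds
\begin{equation}\label{eq:poly}
\sup_Q|\Pi_Q\mu|\le C\fint_Q|\mu|,\qquad
\sup_Q|P|\le C_\gamma\fint_V|P|
\quad\text{if }P\in\cP_k,\ V\subset Q,\ |Q|\le\gamma|V|.
\end{equation}
The next statement is a uniform version of a classical fact \cite{Nec,Smi}.

\begin{proposition}\label{prop:const}
Let $\cT$ be a compact set of elliptic tensors and $1<s<\infty$. There are $k\ge1$ and
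$C$ such that, for all $T_0\in\cT$, all cubes $Q$ and all $\mu\in L^s(Q,\R^n)$,
\[
\|\mu-\Pi_Q\mu\|_{L^s(Q)}\le C\|\dv(T_0\cdot\mu)\|_{W^{-1,s}(Q)}.
\]
In particular $\cN(T_0)\subset\cP_k$.
\end{proposition}

\begin{proof}
The $n\times n$ minors of $T_0[\xi]$ have no common zero in $\C^d\setminus\{0\}$. By
the Nullstellensatz, the ideal they generate contains all monomials of some degree
$k$. By Cramer's rule, each minor times $I_n$ is a left multiple of $T_0[\xi]$. Taking
real and homogeneous parts, we get
\[
\xi^\alpha I_n=M_\alpha(\xi)\,T_0[\xi],\qquad|\alpha|=k,
\]
with $M_\alpha$ a real homogeneous matrix polynomial of degree $k-1$. Thus the linear
map $M\mapsto M\,T_0[\cdot]$ is onto the homogeneous matrix polynomials of degree $k$.
Surjectivity persists if $k$ is increased or $T_0$ is slightly perturbed. Hence one
$k$ serves all of $\cT$, with uniformly bounded $M_\alpha$, and
$\partial^\alpha\mu=M_\alpha(\partial)\dv(T_0\cdot\mu)$.

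By scaling, let $Q$ be the unit cube. Ne\v cas' inequality \cite{Nec,AG} states that
$\|g\|_{W^{j,s}}\le C(\|g\|_{W^{j-1,s}}+\|\nabla g\|_{W^{j-1,s}})$ on $Q$ for every
integer $j$. Iterating it and using the compactness of $L^s\subset W^{-1,s}$ gives
$\|\mu-\Pi_Q\mu\|_{L^s}\le C\|\nabla^k\mu\|_{W^{-k,s}}$. The result follows.
\end{proof}

\begin{example}\label{ex:cubic}
A planar medium with cubic symmetry has three moduli $a,b,c$, normalized so that the
two strains
\[
\mat1111,\ \mat111{-1}\qquad\text{produce the stresses}\qquad
\mat acca,\ \mat bcc{-b}.
\]
Suppose that both stresses annihilate some $\xi\ne0$, with $a,b,c$ complex. If
$c\ne0$, the first forces $\xi$ to be a multiple of $(1,\pm1)$, and the second then
gives $c=0$. Hence $c=0$, and then $a=b=0$. So $T_u$ is elliptic, although there are
only two fields for three parameters.
\end{example}

\begin{remark}
Left invertibility requires $N\ge nd$. Ellipticity only requires $N\ge n+d-1$, and it
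then holds for a generic tensor. Indeed, the complex matrices of rank one form a
projective variety of dimension $n+d-2$.
\end{remark}

\section{Closed range properties and $L^q$-stability estimates}\label{sec:closed}

\subsection{Closed range properties}

A field $T\in L^\infty(\Omega)$ has \emph{vanishing mean oscillation} (VMO) if
\[
\omega(r):=\sup\Big\{\fint_Q\Big|T-\fint_QT\Big|:\
Q\subset\Omega\text{ a cube of side at most }r\Big\}\longrightarrow0
\quad\text{as }r\to0 .
\]
This holds if $T\in C^0(\overline\Omega)$ or $T\in W^{1,d}(\Omega)$. We call $T$
\emph{admissible} if it is bounded, VMO, and $\operatorname{ess\,inf}\kappa(T)>0$. The
tensors considered in \cite{BKS} are admissible.

\begin{theorem}\label{th:main}
Let $1<q<\infty$, and let $T\in L^\infty(\Omega,\R^{N\times d\times n})$ be VMO. The
following are equivalent:
\begin{enumerate}
\item $\operatorname{ess\,inf}_\Omega\kappa(T)>0$;
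\item $A_T$ is stable on every ball $D\subset\Omega$, with a constant independent of
$D$.
\end{enumerate}
If they hold, $A_T$ is stable on every Lipschitz domain $D\subset\Omega$. In
particular, $A_T:L^q(\Omega)\to W^{-1,q}(\Omega)$ has closed range and a
finite-dimensional null space.

If $T$ is continuous, stability on every ball, with arbitrary constants, already
forces $T(x)$ to be elliptic at every $x\in\Omega$.
\end{theorem}

The proof is in Subsection \ref{sec:proof}. To allow jumps, we call $T$
\emph{piecewise admissible} if finitely many disjoint Lipschitz domains
$\Omega_j\subset\Omega$ cover $\Omega$ up to a null set, and $T=T_j$ on $\Omega_j$ for
some $T_j$ that is admissible in a neighborhood of $\overline{\Omega_j}$.

\begin{corollary}\label{cor:pw}
If $T$ is piecewise admissible, then $A_T$ is stable on $\Omega$ for $1<q<\infty$.
\end{corollary}

\begin{proof}
Sum \eqref{eq:stable} over the $\Omega_j$, and use
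$\|\cdot\|_{W^{-1,q}(\Omega_j)}\le\|\cdot\|_{W^{-1,q}(\Omega)}$.
\end{proof}

\begin{remark}
If $B\in L^p$ with $p>d$ or $p=d\ge3$, then $\mu\mapsto B\cdot\mu$ is compact from
$L^2$ to $H^{-1}$. Adding it preserves \eqref{eq:stable}. Taking $A_T=\nabla$, we
recover \cite[Theorem 3.1]{BKS}.
\end{remark}

For some classes of media, no choice of data is sufficient.

\begin{proposition}\label{prop:aniso}
Assume that the span of the $\mathbf C_h$ contains $\eta^{\otimes4}$ for some unit
vector $\eta$, as it does for fully anisotropic or orthotropic media. For any number
of fields with bounded strains, $T_u$ is nowhere elliptic and $A_{T_u}$ is not stable
on $\Omega$.
\end{proposition}

\begin{proof}
Let $\sum_ha_h\mathbf C_h=\eta^{\otimes4}$, and let $\xi\perp\eta$ be a unit vector.
The blocks of $T_u\cdot a$ are $g_\ell\,\eta\otimes\eta$, where
$g_\ell=\eta\cdot\cE(u_\ell)\eta$. Hence $T_u[\xi]a=0$.

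The sequence $\mu_j=\cos(j\xi\cdot x)a$ tends to zero weakly but not strongly in
$L^q$. For $g\in C_c^\infty(\Omega)$,
\[
\dv\big(\cos(j\xi\cdot x)\,g\,\eta\otimes\eta\big)
=\cos(j\xi\cdot x)(\partial_\eta g)\,\eta\longrightarrow0\quad\text{in }W^{-1,q}.
\]
By density, the left side tends to zero for every $g\in L^q$. So
$A_{T_u}\mu_j\to0$, which contradicts \eqref{eq:stable}.
\end{proof}

In particular, the left invertibility hypothesis cannot hold in the fully anisotropic
experiment of \cite[Section 5.7]{BKS}, however many fields are used.

\subsection{Stability estimates}

\begin{corollary}\label{cor:lip}
Assume that $A_T$ is stable on $\Omega$, for instance that $T$ is piecewise
admissible. There is $C$ such that, whenever $\mu,\tilde\mu\in L^q$ satisfy
$A_T\mu=f$ and $A_{\tilde T}\tilde\mu=\tilde f$,
\[
\dist_{L^q}\big(\tilde\mu-\mu,N(A_T)\big)\le
C\big(\|\tilde f-f\|_{W^{-1,q}}+\|(\tilde T-T)\cdot\tilde\mu\|_{L^q}\big).
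\]
\end{corollary}

\begin{proof}
The range of $A_T$ is closed, and
$A_T(\tilde\mu-\mu)=\tilde f-f+\dv((\tilde T-T)\cdot\tilde\mu)$.
\end{proof}

When $\tilde\mu$ is bounded, the last term is controlled by the $L^q$ error on the
strains.

\subsection{Proof of Theorem \ref{th:main}}\label{sec:proof}

We isolate a property that will be used again in Sections \ref{sec:kernel} and
\ref{sec:plane}.

\begin{definition}
A bounded field $T$ satisfies the \emph{local estimate} (for given $q$ and $k$) if,
for every $\e>0$, there are $C_\e$ and $r_\e>0$ such that
\begin{equation}\label{eq:loc}
\|\mu-\Pi_Q\mu\|_{L^q(Q)}\le C_\e\|G\|_{L^q(2Q)}+\e\|\mu\|_{L^q(2Q)}
\end{equation}
whenever $Q$ has side at most $r_\e$, $2Q\subset\Omega$, and
$\dv(T\cdot\mu)=\dv G$ in $2Q$.
\end{definition}

\begin{lemma}\label{lem:vmo}
An admissible field satisfies the local estimate for every $1<q<\infty$.
\end{lemma}

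\begin{proof}
Almost all values of $T$ lie in a compact set $\cT$ of elliptic tensors. Fix
$1<s<\sigma<q$, set $1/\gamma=1/s-1/\sigma$, and take $k$ from Proposition
\ref{prop:const}. Let $Q$ have side at most $r$, and let $Q'\subset Q$ be a cube.
Some value $T_0\in\cT$ of $T$ is within $\omega(r)$ of the mean of $T$ on $Q'$. Since
$T$ is bounded, $\fint_{Q'}|T-T_0|^\gamma\le C\omega(r)$. We have
$\dv(T_0\cdot\mu)=\dv(G+(T_0-T)\cdot\mu)$, so Proposition \ref{prop:const} and
H\"older's inequality give
\[
\fint_{Q'}|\mu-\Pi_{Q'}\mu|\le C\Big(\fint_{Q'}|G|^s\Big)^{1/s}
+C\omega(r)^{1/\gamma}\Big(\fint_{Q'}|\mu|^\sigma\Big)^{1/\sigma}.
\]
By Lemma \ref{lem:osc}(1) and the maximal theorem in $L^{q/s}$ and $L^{q/\sigma}$,
\[
\|\mu-\Pi_Q\mu\|_{L^q(Q)}\le C\|G\|_{L^q(Q)}+C\omega(r)^{1/\gamma}\|\mu\|_{L^q(Q)}.
\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:glob}
If $T$ satisfies the local estimate, then $A_T$ is stable on every Lipschitz domain
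$D\subset\Omega$. The constant can be taken the same for all balls.
\end{lemma}

\begin{proof}
Write $\dv(T\cdot\mu)=\dv G$ in $D$ with $\|G\|_{L^q(D)}=\|A_T\mu\|_{W^{-1,q}(D)}$.
Take $\cW$ and $Q_0$ from Lemma \ref{lem:osc}(2). We apply \eqref{eq:loc} to the cubes
of $\cW$ of side at most $r_\e$.

Only finitely many cubes $Q\in\cW$ are larger. We divide each of them into congruent
cubes $Q'$ of side at most $r_\e$, and we write
\[
\|\mu-\Pi_Q\mu\|_{L^q(Q)}^q\le C\|\mu\|_{L^q(Q)}^q
\le C\sum_{Q'}\Big(\|\mu-\Pi_{Q'}\mu\|_{L^q(Q')}^q+\|\Pi_{Q'}\mu\|_{L^q(Q')}^q\Big).
\]
The cubes $2Q'$ lie in $2Q$ and overlap at most $3^d$ times. Applying \eqref{eq:loc}
to them and summing, we find
\[
\|\mu\|_{L^q(D)}\le C_D\big(C_\e\|G\|_{L^q(D)}+\e\|\mu\|_{L^q(D)}\big)+\|F\mu\|.
\]
Here $F$ has finite rank, since it only involves $\Pi_{Q_0}$ and the $\Pi_{Q'}$. The
constant $C_D$ does not depend on $\e$ and is the same for all balls. It remains to
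take $\e=1/(2C_D)$.
\end{proof}

These two lemmas prove that (1) implies (2) and stability on Lipschitz subdomains.
The rest of Theorem \ref{th:main} follows from the next lemma.

\begin{lemma}
Let $x_0\in\Omega$ be a Lebesgue point of $T\in L^\infty$. There is a ball
$D\subset\Omega$ such that, if $A_T$ is stable on $D$ with constant $C$, then
$\kappa(T(x_0))\ge c/C$, where $c>0$ depends only on $q$ and the dimensions.
\end{lemma}

\begin{proof}
Let $T_0=T(x_0)$, and take unit vectors $\zeta,a$ with $|T_0[\zeta]a|=\kappa(T_0)$.
After multiplying $\zeta$ by a unit scalar, $\operatorname{Re}\zeta\ne0$. Set
$H=\{y:\operatorname{Re}\zeta\cdot y<0\}$, and choose a ball
$D\subset\Omega\cap(x_0+H)$ with $x_0\in\partial D$. Fix $\chi\in C_c^\infty(B_1)$
equal to $1$ on $B_{1/2}$. For $\lambda>0$, let $e_\lambda(y)=e^{\lambda\zeta\cdot y}$
and $\varphi=\chi e_\lambda a$.

As $r\to0$, the functions $\mu_r(x)=r^{-d/q}\varphi((x-x_0)/r)$ tend weakly to zero
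in $L^q(D)$, and their norms tend to $\|\varphi\|_{L^q(H)}$. Moreover
$(T-T_0)\cdot\mu_r\to0$ in $L^q(D)$. Applying \eqref{eq:stable} to the real and
imaginary parts of $\mu_r$ therefore gives
\begin{equation}\label{eq:half}
\|\varphi\|_{L^q(H)}\le2C\|\dv(T_0\cdot\varphi)\|_{W^{-1,q}(H)}.
\end{equation}
Let $m_\lambda=\|e_\lambda\|_{L^q(H\cap B_1)}$. Since $|e_\lambda(y/2)|\ge|e_\lambda(y)|$
on $H$, the left side is at least $2^{-d/q}m_\lambda$. For $\psi\in C_c^\infty(B_1)$,
we have
\[
\lambda e_\lambda\psi=\dv(e_\lambda\psi\,\bar\zeta)-e_\lambda\,\bar\zeta\cdot\nabla\psi .
\]
With the Poincar\'e inequality on $H\cap B_1$, this yields
$\|e_\lambda\psi\|_{W^{-1,q}(H)}\le C_1\lambda^{-1}\|\psi\|_{C^1}m_\lambda$. Now
\[
\dv(T_0\cdot\varphi)=e_\lambda\big(\lambda\chi\,T_0[\zeta]a+T_0[\nabla\chi]a\big),
\]
so the right side of \eqref{eq:half} is at most
$CC_2(\kappa(T_0)+O(1/\lambda))m_\lambda$. We conclude by letting $\lambda\to\infty$.
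\end{proof}

\section{Null space dimension}\label{sec:kernel}

\begin{theorem}\label{th:kernel}
Assume that $T$ is piecewise admissible, or that it satisfies the local estimate.
\begin{enumerate}
\item A nonzero element of $N(A_T)$ is nonzero almost everywhere.
\item For almost every $x\in\Omega$, $\dim N(A_T)\le\dim\cN(T(x))$.
\end{enumerate}
In particular, $\dim N(A_T)\le n$ as soon as $T$ is left invertible on a set of
positive measure.
\end{theorem}

\begin{proof}
Assume first the local estimate, and let $\mu\in N(A_T)$. Apply Lemma
\ref{lem:osc}(2) to a cube $Q\subset\Omega$ of side at most $r_\e$, and use
\eqref{eq:loc} with $G=0$. This gives, with $C$ independent of $\e$,
\begin{equation}\label{eq:flat}
\|\mu-\Pi_Q\mu\|_{L^q(Q)}\le C\e\|\mu\|_{L^q(Q)}.
\end{equation}

1. Suppose that $\mu=0$ on some $V\subset Q$ with $|V|\ge2^{-d}|Q|$. By
\eqref{eq:poly} and \eqref{eq:flat},
\[
\|\Pi_Q\mu\|_{L^q(Q)}\le C\|\Pi_Q\mu-\mu\|_{L^q(V)}\le C\e\|\mu\|_{L^q(Q)}.
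\]
For a fixed small $\e$, this and \eqref{eq:flat} force $\mu=0$ in $Q$. If the zero set
has positive measure, a density point thus provides a cube on which $\mu$ vanishes.
Such a cube can be doubled as long as it stays in $\Omega$ and its side stays below
$r_\e$. The set of points near which $\mu$ vanishes is therefore open and closed in
$\Omega$, so $\mu=0$.

2. Let $x$ be a Lebesgue point of $T$, and suppose that the inequality fails. By 1,
the restriction of $N(A_T)$ to any cube is injective. So for small $r$ there is
$\mu_r\in N(A_T)$ such that $\mu_r(x+r\,\cdot)$ has norm one in $L^q((-1,1)^d)$ and is
orthogonal there to $\cN(T(x))$. By \eqref{eq:flat}, with $\e\to0$, a subsequence
converges strongly to a polynomial $P\ne0$. As $T(x+r\,\cdot)\to T(x)$ boundedly in
measure, $P\in\cN(T(x))$. But $P$ is orthogonal to this space, a contradiction.

Now let $T$ be piecewise admissible. By Lemma \ref{lem:vmo}, both statements hold on
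each piece. It suffices to show that if $\mu\in N(A_T)$ vanishes on one piece, then it
vanishes on all. Otherwise, the union $V$ of the pieces where $\mu=0$ has positive
perimeter in the connected set $\Omega$. Hence $V$ has density $1/2$ on a subset of
$\Omega$ of positive $\mathcal H^{d-1}$ measure. Each piece has density $1/2$ at
$\mathcal H^{d-1}$-almost every point of its boundary. So some point of $\Omega$ lies
on the boundary of exactly two pieces, $\Omega_i\subset V$ and
$\Omega_j\not\subset V$. In a small ball around it, $T\cdot\mu=T_j\cdot\mu$.
Statement 1 for $T_j$ shows that $\mu$ vanishes in this ball, and then in $\Omega_j$,
a contradiction.
\end{proof}

\section{Measurable data in dimension two}\label{sec:plane}

Here $d=N=2$ and $n=1$, so $T$ is a matrix field and $A_T\mu=-\dv(\mu T)$. This covers
one elastic modulus, with $T=\cE(u)$, and a conductivity measured through two
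potentials, with $T=\nabla u$. Regularity is replaced by the fact that the data come
from an actual medium $\mu_*$.

\begin{theorem}\label{th:plane}
Let $T\in L^\infty(\Omega,\R^{2\times2})$ satisfy $\det T\ge\delta$ a.e., or
$\det T\le-\delta$ a.e., for some $\delta>0$. Assume that $A_T\mu_*=f$, where
$\mu_*,1/\mu_*\in L^\infty$ and $f\in L^p$ for some $p>2$. Then
$A_T:L^2\to H^{-1}$ has closed range and $\dim N(A_T)\le1$. If $f=0$, then
\[
\min_{c\in\R}\|\mu-c\mu_*\|_{L^2(\Omega)}\le C\|A_T\mu\|_{H^{-1}(\Omega)}
\qquad\text{for all }\mu\in L^2(\Omega),
\]
where $C$ depends only on $\Omega$, $\delta$ and the $L^\infty$ norms of $T$, $\mu_*$
and $1/\mu_*$.
\end{theorem}

The hypothesis on $f$ covers static and time-harmonic data. We take $k=1$, so that
$\Pi_Q$ is the mean value.

\begin{lemma}\label{lem:plane}
For all $M,\delta,\e>0$ there is $C_\e$ with the following property. If $\dv J=0$,
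$|J|\le M$ and $\det J\ge\delta$ in $2Q$, and if $\dv(\nu J)=\dv G$ in $2Q$, then
\[
\|\nu-\Pi_Q\nu\|_{L^2(Q)}\le C_\e\|G\|_{L^2(2Q)}+\e\|\nu\|_{L^2(2Q)}.
\]
\end{lemma}

\begin{proof}
By scaling we fix $Q$. If the claim fails, there are $J_j,\nu_j$ with
$\|\nu_j\|_{L^2(2Q)}=1$, $\|\nu_j-\Pi_Q\nu_j\|_{L^2(Q)}\ge\e$ and
$\dv(\nu_jJ_j)\to0$ in $H^{-1}(2Q)$. We may assume that $J_j\rightharpoonup J$ and
$\nu_jJ_j\rightharpoonup P$ in $L^2$. Both limits are divergence free.

The div-curl lemma \cite{Mur} says that the determinant $p_j\wedge p'_j$ passes to the
limit in distributions when $p_j,p_j'$ converge weakly in $L^2$ and their divergences
are compact in $H^{-1}$. Denoting rows by superscripts, we get
\[
\det J\ge\delta,\qquad P^1\wedge J^1=P^2\wedge J^2=0,\qquad
P^1\wedge J^2=J^1\wedge P^2 .
\]
Hence $P=\nu J$ for some $\nu\in L^2(2Q)$.

We claim that $\nu$ is constant. Write $J=\cof\nabla w$ with $w$ Lipschitz. Since
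$\det\nabla w\ge\delta$, the map $w$ is quasiregular and nonconstant. By the Stoilow
factorization \cite[Chapter 5]{AIM}, it is a local homeomorphism outside a discrete
set. Let $w$ be a homeomorphism on an open set $V$, and let
$\psi\in C_c^\infty(w(V))$. Since
$J\nabla(\psi\circ w)=\det\nabla w\,(\nabla\psi)\circ w$, we have
\[
0=\int_V\nu J\nabla(\psi\circ w)=\int_{w(V)}(\nu\circ w^{-1})\nabla\psi .
\]
So $\nu$ is locally constant outside a discrete set, and it equals a constant $c$.

Thus $(\nu_j-c)J_j\rightharpoonup0$. The div-curl lemma now gives
$(\nu_j-c)^2\det J_j\to0$ in distributions. As $\det J_j\ge\delta$, it follows that
$\nu_j\to c$ in $L^2(Q)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:plane}]
Exchanging the rows if needed and replacing $T$ by $\mu_*T$, we may assume that
$\det T\ge\delta$ and $\mu_*=1$. Let $H$ be the gradient of the Newtonian potential of
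$f\one_\Omega$. Then $\dv H=f$, and $H$ is continuous on $\overline\Omega$ because
$p>2$.

For a cube $Q$ of center $x_Q$, the field $J=T+H-H(x_Q)$ is divergence free. If $Q$ is
small, then $\det J\ge\delta/2$ in $2Q$. Moreover, $\dv(\mu T)=\dv G$ implies
\[
\dv(\mu J)=\dv\big(G+\mu(H-H(x_Q))\big).
\]
Lemma \ref{lem:plane} and the uniform continuity of $H$ therefore give the local
estimate with $q=2$. Lemma \ref{lem:glob} and Theorem \ref{th:kernel} prove the first
assertion.

If $f=0$, Lemma \ref{lem:plane} applies with $J=T$ to cubes of any size. Apply it to
$\nu=\mu-\Pi_{Q_0}\mu$ on every cube of the covering in Lemma \ref{lem:osc}(2). We
obtain $\|\nu\|_{L^2}\le C(C_\e\|A_T\mu\|_{H^{-1}}+\e\|\nu\|_{L^2})$, and we take
$\e=1/(2C)$.
\end{proof}

\section{Counterexamples for measurable data}\label{sec:counter}

In this section $A_u\mu:=-\dv(\mu\cE(u))$ acts from $L^2(\Omega)$ to
$H^{-1}(\Omega,\R^d)$. This is the one-parameter problem of \cite{ABMS} and
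\cite[Example 2.4]{BKS}.

\begin{theorem}\label{th:counter}\
\begin{enumerate}
\item Let $d\ge3$. There are $u\in H^1(\Omega,\R^d)$, $\mu_*\in L^\infty(\Omega)$ and
$C$ such that
\[
C^{-1}I\le\cE(u)\le CI,\qquad C^{-1}\le\mu_*\le C,\qquad A_u\mu_*=0,
\]
and $N(A_u)\cap L^\infty$ has infinite dimension. If $d=3$, infinitely many
independent elements of this space have compact support in $\Omega$.
\item Let $d\ge3$. There is $u\in C^\infty(\Omega)\cap H^1(\Omega)$ with
$C^{-1}I\le\cE(u)\le CI$ such that $\dim N(A_u)\le1$ and the range of $A_u$ is not
closed.
\item Let $d=2$. The first assertion of 1 holds if the bounds on $\cE(u)$ are replaced
by $|\cE(u)|+|\cE(u)^{-1}|\le C$.
\end{enumerate}
\end{theorem}

Adding to $\mu_*$ a small bounded element of $N(A_u)$ gives another positive modulus
with the same displacement field. When $d=3$, the two moduli can be taken equal near
$\partial\Omega$, so the boundary tractions agree as well.

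\subsection{Laminates}

Let $\cL$ be a homogeneous second-order operator with constant coefficients and values
in a finite-dimensional space $Z$. Let $\Lambda\subset Z$ be the union of the images of
its symbol $\cL(\xi)$ over real unit vectors $\xi$. A \emph{splitting} is an identity
$z=\theta z'+(1-\theta)z''$ with $0<\theta<1$ and $z'-z''\in\Lambda$. A
\emph{laminate} with barycenter $z$ is a probability measure obtained from $\delta_z$
by finitely many successive splittings of atoms.

For a bounded open set $U$, let $X(U)$ be the closure of
$\{\cL\Phi:\Phi\in C_c^\infty(U)\}$ in $L^2(\R^d,Z)$. A map on $U$ is \emph{piecewise
constant} if it is constant on each of countably many disjoint balls that cover $U$ up
to a null set. The following variant of the method of \cite{MS} is proved in Appendix
\ref{app:ci}.

\begin{lemma}\label{lem:ci}
Let $\cU\subset Z$ be bounded and open, and let $K\subset\cU$. Assume that every point
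of $\cU$ is the barycenter of a laminate supported in $\cU$ that gives mass at least
$1/2$ to $K$. Let $\pi$ be a laminate supported in $\cU$, with barycenter $z_0$. Then,
for every bounded open set $U$, there is a piecewise constant $z\in z_0+X(U)$ with
values in $K$ a.e.\ in $U$. It takes each atom of $\pi$ that lies in $K$ on a set of
positive measure.
\end{lemma}

Let $d\in\{2,3\}$, and let $\Sym$ be the space of symmetric matrices, with the
operator norm. We use the Airy and Beltrami operators: $\cI\Phi=\cof\nabla^2\Phi$ for
scalar $\Phi$ if $d=2$, and $\cI\Phi=\curl(\curl\Phi)^T$ for symmetric $\Phi$ if
$d=3$. The field $\cI\Phi$ is symmetric and divergence free, and the image of
$\cI(\xi)$ is $\{W\in\Sym:W\xi=0\}$. With $Z=\Sym\times\Sym$ and
$p_\xi=I-\xi\otimes\xi$, we consider
\begin{align*}
\cL_1(\Phi,\Phi')&=(\cI\Phi,\cI\Phi'),
&\Lambda_1&=\textstyle\bigcup_{|\xi|=1}\{(W,W'):W\xi=W'\xi=0\},\\
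\cL_2(\Psi,\Phi)&=(\cE(\dv\Psi),\cI\Phi),
&\Lambda_2&=\textstyle\bigcup_{|\xi|=1}\{(H,W):p_\xi Hp_\xi=0,\ W\xi=0\},
\end{align*}
where $\Psi$ is a matrix field. Both components of an element of $X_1(U)$ are
divergence free in $\R^d$. If $(H,W)\in X_2(U)$, then $\dv W=0$ in $\R^d$ and, by
Korn's inequality, $H=\cE(v)$ for some $v\in H^1_0(U)$.

\subsection{Two proportional stress fields}

The next proposition is the main step of the construction. Set $L=1000$ and
$\cO=\{S\in\Sym:L^{-1}I<S<LI\}$.

\begin{proposition}\label{prop:two}
Let $B$ be the unit ball of $\R^3$. There is a piecewise constant
$(S,R)\in(I,0)+X_1(B)$ such that $S\in\cO$ and $R=tS$ a.e., where $|t|<1$ and $t\ne0$
on a set of positive measure.
\end{proposition}

\begin{proof}
Write $[S,t,D]$ for the pair $(S,tS+D)$, and let $K=\{[S,t,0]:S\in\cO,\ |t|<1\}$.

\emph{Step 1: changing $S$.} Suppose that $S=\theta S'+(1-\theta)S''$, and that
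$S'-S''$ and $D$ have rank at most one. In dimension three, these two matrices have a
common null vector. So
\begin{equation}\label{eq:steer}
[S,t,D]=\theta\,[S',t,D/\theta]+(1-\theta)\,[S'',t,0]
\end{equation}
is a splitting.

\emph{Step 2: reducing $D$.} Let $S_a=\diag(1,1,a)$ and $P_j=e_j\otimes e_j$. The
identities
\begin{align*}
\big(I,\diag(0,0,1.71)\big)
&=\tfrac9{10}\big(S_{1/9},\diag(0,-\tfrac19,0)\big)
+\tfrac1{10}\big(S_9,\diag(0,1,17.1)\big),\\
\big(S_9,\diag(0,1,17.1)\big)
&=\tfrac9{10}\big(I,\diag(-\tfrac29,1,1)\big)
+\tfrac1{10}\big(S_{81},\diag(2,1,162)\big)
\end{align*}
are splittings, with $\xi=e_1$ and $\xi=e_2$ respectively. The three resulting atoms
are $[S_{1/9},0,-\frac19P_2]$, $[I,1,-\frac{11}9P_1]$ and $[S_{81},2,-P_2]$. We split
the first and the third by \eqref{eq:steer}:
\begin{align*}
[S_{1/9},0,-\tfrac19P_2]
&=\tfrac1{10}[I,0,-\tfrac{10}9P_2]+\tfrac9{10}[S_{1/81},0,0],\\
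[S_{81},2,-P_2]
&=\tfrac9{10}[I,2,-\tfrac{10}9P_2]+\tfrac1{10}[S_{801},2,0].
\end{align*}
Splittings are preserved by orthogonal conjugation and by the maps
$(S,R)\mapsto(S,\alpha S+\beta R)$. Hence every $[I,t,D]$ with
$\operatorname{rank}D\le1$ is the barycenter of a laminate with atoms $[S',t',D']$ of
two kinds:
\begin{itemize}
\item $S'\in\cO$ and $D'=0$, with total mass at least $0.81$;
\item $S'=I$ and $\operatorname{rank}D'\le1$.
\end{itemize}
All atoms satisfy $|t'-t|\le\frac2{1.71}|D|$ and $|D'|\le\frac{11}{9\cdot1.71}|D|$.
Therefore
\begin{equation}\label{eq:contract}
|D'|\le\tfrac34|D|,\qquad|t'|+5|D'|\le|t|+5|D|.
\end{equation}

\emph{Step 3: the open set.} For $S\in\cO$, let $\theta(S)$ be $1/(4L)$ times the
distance from the spectrum of $S$ to $\{L^{-1},L\}$. Define
\[
g(S)=L+10(1+L^2)\theta(S)^{-3},\qquad
\cU=\{[S,t,D]:S\in\cO,\ |t|+g(S)|D|<1\}.
\]
This set is bounded and open, and it contains $K$. Take $[S,t,D]$ as in its
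definition, and let $s$ be an eigenvalue of $S^{-1}D$. Then $s$ is real,
$|s|\le L|D|$, and $D-sS$ is singular. By the spectral theorem, $D-sS=D_1+D_2$, where
the $D_i$ are symmetric, have rank at most one, and satisfy $|D_i|\le(1+L^2)|D|$. So
$[S,t,D]$ splits equally into the two points $[S,t+s,2D_i]$.

To each of them we apply \eqref{eq:steer} three times with $\theta=\theta(S)$,
replacing the eigenvalues of $S$ by $1$ one after the other. When an eigenvalue
$\lambda$ is replaced, the corresponding eigenvalue of $S''$ is
$\lambda+\frac\theta{1-\theta}(\lambda-1)$. It lies in $(L^{-1},L)$ by the choice of
$\theta$, so the atoms $[S'',t+s,0]$ belong to $K$. The other atoms are
$[I,t+s,2\theta^{-3}D_i]$, and
\[
|t+s|+5|2\theta^{-3}D_i|\le|t|+g(S)|D|<1 .
\]
Now apply Step 2 repeatedly to the atoms outside $K$. By \eqref{eq:contract}, all
parameters $t'$ remain bounded by $|t|+g(S)|D|<1$, while $D'$ tends to zero
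geometrically. After finitely many rounds all atoms lie in $\cU$, and $K$ has mass at
least $0.81$. So the hypothesis of Lemma \ref{lem:ci} holds.

\emph{Step 4: conclusion.} Split $(I,0)$ equally into $[I,0,\pm\e P_3]$, and apply
Step 2 to $[I,0,\e P_3]$. For small $\e>0$, the resulting laminate is supported in
$\cU$. It has the atom $[S_{801},2\e/1.71,0]\in K$, for which $t\ne0$. Lemma
\ref{lem:ci} completes the proof.
\end{proof}

\subsection{From a stress field to a scalar modulus}

The next argument corrects a residual through the quadratic effect of small
oscillations, an idea that goes back to Nash \cite{Nash}.

\begin{proposition}\label{prop:iso}
Let $d\in\{2,3\}$. Let $\cO'\subset\Sym\times\R$ be bounded and open, with
$\det E\ne0$ and $\mu>0$ for all $(E,\mu)$ in its closure. Set
$K'=\{(E,\mu E):(E,\mu)\in\cO'\}$. If $z_0$ is the barycenter of an $\cL_2$-laminate
supported in $K'$, then for every bounded open set $U$ there is $z\in z_0+X_2(U)$ with
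values in $K'$ a.e.\ in $U$.
\end{proposition}

\begin{proof}
Set $\Gamma_\xi H=H-p_\xi Hp_\xi$. Then
$(\alpha\Gamma_\xi H,\beta(H-\Gamma_\xi H))\in\Lambda_2$ for all real $\alpha,\beta$.

\emph{Step 1.} If $E$ is invertible, the convex cone generated by $\pm E$ and the
matrices $\Gamma_\xi E$ is $\Sym$. Otherwise there is a symmetric $M\ne0$ with $M:E=0$
and $\phi(\xi):=M:p_\xi Ep_\xi\ge0$ for all unit $\xi$. Work in an eigenbasis of $E$,
with eigenvalues $E_j\ne0$. The numbers $\phi(e_j)=-M_{jj}E_j$ are nonnegative and
their sum is zero. So $M_{jj}=0$, and $e_j$ minimizes $\phi$. The derivative of $\phi$
at $e_j$ in the direction $e_i$, $i\ne j$, is $-2E_iM_{ij}$. Hence $M=0$, a
contradiction.

For each $E$, finitely many of these generators contain $0$ in the interior of their
convex hull, and this persists near $E$. By compactness, for $(E,\mu)\in\cO'$ and
$P\in\Sym$ we can write
\begin{equation}\label{eq:dec}
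P+\mu^{-1}\sum_{i=1}^lc_i^2\,\Gamma_{\xi_i}E=sE,
\qquad l\le C,\quad c_i^2\le C|P|,\quad|s|\le C|P|,
\end{equation}
where $C$ depends only on $\cO'$.

\emph{Step 2.} To a pair $(E,J)$ we attach a label $\mu$ and the residual
$P=J-\mu E$. The pair splits equally into the two labeled pairs
\[
E_\pm=E\mp c\mu^{-1}\Gamma_\xi E,\qquad J_\pm=J\pm c(E-\Gamma_\xi E),\qquad
\mu_\pm=\mu\pm c.
\]
A direct computation shows that both have the residual $P+c^2\mu^{-1}\Gamma_\xi E$.

Let $(E,\mu)\in\cO'$, and let $\e=|P|$ be small. Perform this splitting successively
with the $(c_i,\xi_i)$ of \eqref{eq:dec}, each time with the current values of $E$ and
$\mu$. These values move by $O(\e^{1/2})$, so every final residual is
$sE+O(\e^{3/2})$. After adding $s$ to the labels, each atom $(E',J')$, with label
$\mu'$, has a residual $P'=O(\e^{3/2})$. Split it equally once more, keeping the label,
into
\[
\big(E'\pm\Gamma_{e_1}P'/\mu',\ J'\mp(P'-\Gamma_{e_1}P')\big).
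\]
The new residuals are $0$ and $2P'$.

Thus there are $C_0$ and $\e_0>0$ such that, for $\e<\e_0$, we obtain a laminate with
the following properties. On every atom, $(E,\mu)$ has moved by at most
$C_0\e^{1/2}$ and the residual has norm at most $\e/4$. At least half of the mass has
zero residual.

\emph{Step 3.} Let $\cU$ be the set of pairs $(E,J)$ that admit a label $\mu$ with
\[
|J-\mu E|<\e_0,\qquad
\dist\big((E,\mu),(\Sym\times\R)\setminus\cO'\big)>2C_0|J-\mu E|^{1/2}.
\]
It is bounded and open, and it contains $K'$. For a point of $\cU$, the laminate of
Step 2 is supported in $\cU$ and gives mass at least $1/2$ to $K'$. So Lemma
\ref{lem:ci} applies.
\end{proof}

\subsection{Proof of Theorem \ref{th:counter}}

\paragraph{A three-dimensional block.}
We first decompose $(I,S)$, for $S\in\cO$, by a sequential laminate of the type used
for composites \cite{Mil}. Work in an eigenbasis of $S$. Set $\beta=1/(2L)$ and
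$P=S-\beta I=\diag(p_1,p_2,p_3)$, so that $\beta<p_j<L$. Define
\[
\tau_j=\beta\Big(\frac1{p_j}-\frac1L\Big)\in(0,1),\qquad
\omega_j=1+\tau_1+\dots+\tau_j,\qquad\omega_0=1 .
\]
Let $E^j$ be the diagonal matrix with entries $p_i/L$ for $i\le j$ and $1$ for $i>j$.
Let $z^j=(E^j,\beta E^j+\omega_jP)$. Then $z^0=(I,S)$ and
\[
z^j-z^{j-1}=\tau_j\Big(-\frac{p_j}\beta\,e_j\otimes e_j,\ P-p_j\,e_j\otimes e_j\Big)
\in\Lambda_2 .
\]
We therefore have the splittings
\[
z^{j-1}=\frac{\omega_{j-1}}{\omega_j}\,z^j+\frac{\tau_j}{\omega_j}\,(\hat E^j,\beta\hat E^j),
\qquad\hat E^j=E^{j-1}+\omega_{j-1}\frac{p_j}\beta\,e_j\otimes e_j ,
\]
and $z^3=(E^3,(\beta+L\omega_3)E^3)$. All four atoms have the form $(E,\mu E)$, where
$\mu$ and the eigenvalues of $E$ lie in a compact subset of $(0,\infty)$ that does not
depend on $S$. So Proposition \ref{prop:iso} applies to every $(I,S)$ with a single
set $\cO'$, on which $E$ is uniformly positive definite.

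Take $(S,tS)$ from Proposition \ref{prop:two}, equal to $(S_i,t_iS_i)$ on disjoint
balls $U_i$, and equal to $(I,0)$ outside $B$. Choose $(H_i,W_i)\in X_2(U_i)$ such that
$(I+H_i,S_i+W_i)\in K'$ a.e.\ in $U_i$, and set
\[
E=I+\sum_iH_i,\qquad J=S+\sum_iW_i .
\]
The terms are uniformly bounded and live on disjoint sets, so the sums converge in
$L^2$. Hence $E=I+\cE(v)$ with $v\in H^1_0(B)$. Also $J=\mu_0E$, where $E$ and $\mu_0$
are bounded and uniformly positive, and $\mu_0=1$ outside $B$. Both $J$ and
$tJ=tS+\sum_it_iW_i$ are divergence free. With $\nu_0=t\mu_0$, we have
\begin{equation}\label{eq:block}
\dv\big(\mu_0(I+\cE(v))\big)=\dv\big(\nu_0(I+\cE(v))\big)=0\quad\text{in }\R^3,
\end{equation}
where $\nu_0$ is bounded, nonzero, and vanishes outside $B$.

\paragraph{Proof of 1.}
Let $\Omega'$ be the projection of $\Omega$ on the first three coordinates. Choose
infinitely many disjoint balls $B(x_j,2r_j)\subset\Omega'$, and set
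\[
u(x)=x+\sum_jr_j\,v\big((x-x_j)/r_j\big),\qquad
\nu_j(x)=\nu_0\big((x-x_j)/r_j\big).
\]
Let $\mu_*=\mu_0((x-x_j)/r_j)$ in the $j$th ball, and $\mu_*=1$ elsewhere. If $d>3$,
replace $u$ by $(x,x')\mapsto(u(x),x')$, and take $\mu_*$ and $\nu_j$ independent of
$x'\in\R^{d-3}$. By \eqref{eq:block}, $\mu_*$ and all the $\nu_j$ belong to $N(A_u)$.
The $\nu_j$ are nonzero and have disjoint supports.

\paragraph{Proof of 2.}
Choose the balls so that they shrink to a point of $\partial\Omega'$. In the $j$th
term of $u$, replace $v$ by a mollification supported in $2B$, and call the result
$\tilde u$. It is smooth in $\Omega$, and its strain satisfies the same bounds. Theorem
\ref{th:kernel}, applied on balls compactly contained in $\Omega$, and the
connectedness of $\Omega$ give $\dim N(A_{\tilde u})\le1$.

We have $A_{\tilde u}\nu_j=-\dv(\nu_j\,\cE(\tilde u-u))$. Since $\nu_j$ is bounded, the
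$j$th mollification can be taken so fine that
$\|A_{\tilde u}\nu_j\|_{H^{-1}}\le\|\nu_j\|_{L^2}/j$. The functions
$\nu_j/\|\nu_j\|_{L^2}$ are orthonormal, so $A_{\tilde u}$ is not stable on $\Omega$.
Its null space has finite dimension, hence its range is not closed.

\paragraph{Proof of 3.}
Consider the invertible matrices
\[
J_1=\mat2221,\qquad J_3=\mat2223 .
\]
The difference of $(J_1,J_1)$ and $(J_3/3,J_3)$ lies in $\Lambda_2$, with $\xi=e_1$.
Their midpoint $(\bar E,\bar J)$ satisfies $\bar J(e_1-e_2)=0$. Divide $\Omega$, up to
a null set, into infinitely many nonempty slices $U_j=\Omega\cap\{x_1-x_2\in I_j\}$,
where the $I_j$ are disjoint open intervals. Then $\dv(\bar J\one_{U_j})=0$ in
$\Omega$.

Apply Proposition \ref{prop:iso} to $(\bar E,\bar J)$ in each $U_j$, with $\cO'$ a
small neighborhood of $\{(J_1,1),(J_3/3,3)\}$. We obtain $(\cE(v_j),W_j)\in X_2(U_j)$.
Set $u=\bar Ex+\sum_jv_j$. The strain $\cE(u)$ and its inverse are bounded, and there
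is a bounded, uniformly positive $\mu_*$ such that
$\mu_*\one_{U_j}\cE(u)=\bar J\one_{U_j}+W_j$ for all $j$. Hence $\mu_*$ and all the
functions $\mu_*\one_{U_j}$ belong to $N(A_u)$. \qed

\section{Concluding remarks}

The closed range property does not depend on any differentiability of the data. For
bounded VMO tensors, the exact condition for uniform stability on balls is uniform
complex ellipticity. The proof of stability only uses that $\omega(r)$ falls below a
threshold depending on $\Omega$, $q$, the dimensions and the bounds on $T$ and
$\kappa(T)$. Theorem \ref{th:counter} shows that some such restriction is needed for
general data, while Theorem \ref{th:plane} removes it in the plane under a sign
condition.

We have not treated several parameters with merely measurable planar data, nor the
analogue of Theorem \ref{th:counter} for an isotropic scalar conductivity. Proposition
\ref{prop:aniso} leaves open the least number of fields needed to recover a fully
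anisotropic tensor when a loss of derivatives is allowed, as in \cite{BMU}.

\appendix
\section{Technical results}

\subsection{Two oscillation inequalities}

These inequalities are known; see \cite{IN,DRS,DG} for the chain argument and
\cite{Ler} for stopping times of this kind. We include the proofs.

\begin{lemma}\label{lem:osc}
Let $1<q<\infty$ and $k\ge1$.
\begin{enumerate}
\item For a cube $Q$, let $\mu^\#(x)$ be the supremum of
$\fint_{Q'}|\mu-\Pi_{Q'}\mu|$ over the cubes $Q'$ with $x\in Q'\subset Q$. Then
$\|\mu-\Pi_Q\mu\|_{L^q(Q)}\le C\|\mu^\#\|_{L^q(Q)}$.
\item Every bounded Lipschitz domain $D$ has a countable covering $\cW$ by cubes, with
$\sum_{Q\in\cW}\one_{2Q}\le C\one_D$, and a cube $Q_0\in\cW$ such that
\[
\|\mu-\Pi_{Q_0}\mu\|_{L^q(D)}^q\le C\sum_{Q\in\cW}\|\mu-\Pi_Q\mu\|_{L^q(Q)}^q .
\]
The constant is unchanged by translations and dilations of $D$.
\end{enumerate}
\end{lemma}

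\begin{proof}
Let $Q_i$ be cubes and let $V_i\subset Q_i$, with $|Q_i|\le\gamma|V_i|$ and
$\sum_i\one_{V_i}\le\gamma$. Then, for $a_i\ge0$,
\begin{equation}\label{eq:dual}
\Big\|\sum_ia_i\one_{Q_i}\Big\|_{L^q}^q\le C\sum_ia_i^q|V_i| .
\end{equation}
To see this, test against $g\ge0$ in $L^{q'}$. Use $\int_{Q_i}g\le\gamma\int_{V_i}Mg$,
where $M$ is the maximal operator, and then H\"older's inequality and the maximal
theorem. Below, $a_Q=\fint_Q|\mu-\Pi_Q\mu|$.

1. Call children of $Q$ the maximal dyadic subcubes $Q'$ with
$\fint_{Q'}|\mu-\Pi_Q\mu|>2a_Q$. They cover at most half of $Q$. On the remaining set
$V_Q$, we have $|\mu-\Pi_Q\mu|\le2a_Q$ a.e. On each child,
$|\Pi_{Q'}\mu-\Pi_Q\mu|\le Ca_Q$ by maximality and \eqref{eq:poly}. Iterating, we get
$|\mu-\Pi_Q\mu|\le C\sum a_{Q'}\one_{Q'}$ a.e., where the sum runs over $Q$ and all its
descendants. The sets $V_{Q'}$ are disjoint, and $a_{Q'}\le\mu^\#$ on $Q'$. So
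\eqref{eq:dual} gives the claim.

2. Lipschitz domains satisfy Boman's chain condition \cite{IN,DRS}. This means that
there are a covering $\cW$, a cube $Q_0\in\cW$ and $\gamma\ge1$ with
$\sum_{Q\in\cW}\one_{2Q}\le\gamma\one_D$ and the following property. Each $Q\in\cW$ is
the end of a chain of distinct cubes $Q_0,\dots,Q_l=Q$ of $\cW$ with
\[
Q\subset\gamma Q_i,\qquad|Q_i\cup Q_{i+1}|\le\gamma|Q_i\cap Q_{i+1}| .
\]
By \eqref{eq:poly}, $|\Pi_{Q_i}\mu-\Pi_{Q_{i+1}}\mu|\le C(a_{Q_i}+a_{Q_{i+1}})$ on
$\gamma Q_i$. Therefore
\[
|\Pi_Q\mu-\Pi_{Q_0}\mu|\le C\sum_{Q'\in\cW}a_{Q'}\one_{\gamma Q'}\quad\text{on }Q .
\]
We conclude by \eqref{eq:dual}, since
$a_Q^q|Q|\le\|\mu-\Pi_Q\mu\|_{L^q(Q)}^q$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:ci}}\label{app:ci}

Let $\hat\cU$ be the set of barycenters of laminates supported in $\cU$. It is bounded,
and it is open because laminates can be translated. It contains every segment with
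direction in $\Lambda$ whose endpoints it contains. By the hypothesis, each of its
points is the barycenter of a laminate supported in $\cU$ that gives mass at least
$1/2$ to $K$.

\emph{Step 1.} Let $\pi'$ be a laminate supported in $\cU$, with barycenter $y$, and
let $V$ be bounded and open. We claim that there is $\Phi\in C_c^\infty(V)$ such that
$y+\cL\Phi$ takes its values in $\hat\cU$, and equals each atom $y_i$ on an open set of
measure at least $\frac12\pi'(\{y_i\})|V|$.

Consider one splitting $y=\theta y'+(1-\theta)y''$, with $y'-y''=\cL(\xi)\phi$. Let $h$
be smooth and $1$-periodic, with zero mean and values in $[-\theta,1-\theta]$. Choose it
equal to $1-\theta$ and to $-\theta$ on intervals of lengths close to $\theta$ and
$1-\theta$ respectively. Let $H$ be periodic with $H''=h$. Let $\chi\in C_c^\infty(V)$,
$0\le\chi\le1$, be equal to $1$ on an open set of almost full measure. For
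$\Phi=\lambda^{-2}\chi H(\lambda\xi\cdot x)\phi$, we have
\[
\cL\Phi=\chi\,h(\lambda\xi\cdot x)(y'-y'')+O(1/\lambda),
\]
and the error vanishes where $\chi$ is locally constant. For large $\lambda$, the field
$y+\cL\Phi$ stays in $\hat\cU$. It equals $y'$ and $y''$ on open sets of measures
arbitrarily close to $\theta|V|$ and $(1-\theta)|V|$. Repeating the construction inside
these sets proves the claim, by induction on the number of splittings.

\emph{Step 2.} Let $z=z_0+\cL\Phi$, with $\Phi\in C_c^\infty(U)$, take its values in
$\hat\cU$, and let $V\subset U$ be open. Cover half of $V$ by finitely many disjoint
balls $B_i\Subset V$ of radii $r_i\le r$. Let $\Phi_i$ be the second-order Taylor
polynomial of $\Phi$ at the center of $B_i$. Let $\chi_i\in C_c^\infty(B_i)$ be a
rescaled cutoff equal to $1$ on $\frac12B_i$. Adding $\sum_i\chi_i(\Phi_i-\Phi)$ to
$\Phi$ changes $z$ by $O(r)$ and makes it constant on each $\frac12B_i$. The range of
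$z$ is a compact subset of $\hat\cU$, so for small $r$ the new field still takes its
values in $\hat\cU$.

Now apply Step 1 in each $\frac12B_i$, with a laminate that gives mass at least $1/2$
to $K$. We have changed $\Phi$ only in a compact subset of $V$, and $z$ is now locally
constant, with values in $K$, on an open set of measure at least $2^{-d-3}|V|$. Choose
in this set finitely many disjoint closed balls of total measure at least
$2^{-d-4}|V|$, and remove them from $V$.

\emph{Step 3.} Start with the field given by Step 1 for $\pi$ in $U$. For each atom of
$\pi$ in $K$, remove from $U$ a closed ball on which the field equals that atom. Then
iterate Step 2 on the remaining open set, whose measure tends to zero. The fields are
uniformly bounded, and they are never changed on a removed ball. So they converge in
$L^2$ to a field with the required properties. \qed

\end{document}
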